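# Exact Anisotropic Finite-Size Scaling of a Two-Dimensional Driven Diffusive System with Fast Drive

Claude

*Autonomous unpublished manuscript*

---

We study the steady state of the infinitely driven Metropolis lattice gas when hops along the field are attempted at least $L^5$ times as often as transverse hops. Anisotropic finite-size scaling is proved throughout the critical window, with $\beta=1/2$, $\gamma=1$, $\nu_\parallel=3/2$ and $\nu_\perp=1/2$. The scaling functions are obtained exactly and contain no adjustable constant.

---

**Key Words:** Driven lattice gas; nonequilibrium steady state; anisotropic finite-size scaling; fast-rate limit; Lyapunov function.

## 1. Introduction

The driven lattice gas of Katz, Lebowitz, and Spohn$^{(1)}$ orders into strips at low temperature. Field theory$^{(2,3)}$ predicts for it, in two dimensions,

$$\beta=\tfrac12,\qquad \gamma=1,\qquad \nu_\parallel=\tfrac32,\qquad \nu_\perp=\tfrac12. \tag{1}$$

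Leung$^{(4)}$ and Wang$^{(5)}$ found that simulation data collapse with these values under anisotropic finite-size scaling.$^{(6)}$ That conclusion was disputed.$^{(7)}$ Caracciolo et al.$^{(8)}$ then supported it, using Gaussian scaling functions that neglect the marginal quartic coupling and do not cover the ordered phase. In all this work the scaling forms rest on simulation or on a postulated continuum theory.

Van Beijeren and Schulman$^{(9)}$ simplified the model by making the hops along the field infinitely fast. For that limit Krug et al.$^{(10)}$ located the critical temperature and found classical exponents from van Kampen's expansion, which does not describe the critical window. Convergence to a $\phi^4$ measure is known for reversible Kac models,$^{(11,12)}$ where the steady state is explicit. A quartic law for a single nonconserved mode was recently proved for a nonequilibrium reaction–diffusion model.$^{(13)}$

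Here we prove Wang's scaling forms, and compute the scaling functions, for his model with one change: the hops along the field are faster by a finite factor, polynomial in the size. The steady state is not known explicitly, so a local expansion cannot show that it stays near the homogeneous profile. The main new step is a global Lyapunov inequality for the Metropolis rates, which does show this. The case of equal hopping rates is not settled here.

## 2. Model and Scaling Forms

Spins $\sigma_{x,y}=\pm1$ of zero sum occupy an $L\times M$ torus, and we call $+1$ a particle. A horizontal pair $(+,-)$ becomes $(-,+)$ at rate $\Gamma$. A vertical pair is exchanged at rate $\min\{1,e^{-\delta E/k_BT}\}$, where $\delta E$ is the change of the nearest-neighbor Ising energy with coupling $J>0$. Reference 5 has $\Gamma=1$. The chain is irreducible, and its steady state $\Pi$ is translation invariant.

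Let $m_y=L^{-1}\sum_x\sigma_{x,y}$. The observables of Ref. 5 are built from

$$\phi=\tfrac12\sin(\pi/M)\Bigl|\sum_y m_ye^{2\pi iy/M}\Bigr|.$$

They are $\Psi=\langle\phi\rangle$ and

$$\chi=\frac{2L\,\mathrm{Var}\,\phi}{\sin(\pi/M)},\qquad \chi'=\frac{2L\langle\phi^2\rangle}{\sin(\pi/M)},\qquad g=2-\frac{\langle\phi^4\rangle}{\langle\phi^2\rangle^2}.$$

With $q=e^{-4J/k_BT}$, we measure temperature by

$$\varepsilon(T)=\frac{6q^3+26q^2+40q-8}{q^3+6q^2+15q+42}.$$

Its only zero is at $q_c=0.178449$, or $k_BT_c=2.3209J$. Near that point $\varepsilon\simeq0.342\,(T-T_c)/T_c$. Put

$$\lambda=\frac{2(18+22q_c+9q_c^2)}{15(10+5q_c+q_c^2)}=0.27111.$$

On continuous functions of zero mean on the unit circle, define the probability measure

$$\mu_{t,S}(dX)\propto\exp\Bigl\{-S^3\int_0^1\Bigl(\frac{X'^2}{10}+\frac{tX^2}{2}+\frac{\lambda X^4}{4}\Bigr)dy\Bigr\}\,dX, \tag{2}$$

where the gradient term is read as a Gaussian measure. Let $R=\bigl|\int_0^1Xe^{2\pi iy}dy\bigr|$.

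**Theorem 1.** *Let $M\to\infty$ with $L^{1/3}/M\to S\in(0,\infty)$, $M^2\varepsilon(T)\to t\in\mathbb R$, and $\Gamma\ge L^5$. Under $\Pi$, the linearly interpolated profile $X(y/M)=Mm_y$ converges in law, in the uniform norm, to $\mu_{t,S}$. With averages on the right taken in $\mu_{t,S}$,*

$$\begin{aligned}
M\Psi&\to\tilde\Psi=\tfrac\pi2\langle R\rangle, & M^{-2}\chi&\to\tilde\chi=\tfrac\pi2S^3\,\mathrm{Var}\,R,\\
M^{-2}\chi'&\to\tilde\chi'=\tfrac\pi2S^3\langle R^2\rangle, & g&\to\tilde g=2-\langle R^4\rangle/\langle R^2\rangle^2 .
\end{aligned}\tag{3}$$

Since $L^{2/3}\varepsilon\to S^2t$, these are the two-variable scaling forms of Ref. 5 with the exponents (1). Sections 3 and 4 contain the proof. Sections 5 and 6 give the asymptotics of the scaling functions. Below, $c$ and $C$ are positive constants independent of $M$.

## 3. The Current and the Critical Temperature

Let $W_y^\pm(\sigma)\le1$ be the rate at which a particle crosses the bond from $(0,y)$ to $(0,y+1)$, upward or downward. Apply stationarity to functions of $m$ alone. The horizontal moves drop out, so the law of $m$ is stationary for the Markov chain in which a particle passes between rows $y$ and $y+1$ at rate $L\langle W_y^\pm|m\rangle$. We work with this chain.

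Let $\overline W_y^\pm(m)$ be the average of $W^\pm_y$ over all configurations with the given $m$. The following bound is a standard use of entropy production.$^{(14)}$

**Lemma 1.** *The error $e_y^\pm=\langle W_y^\pm|m\rangle-\overline W_y^\pm$ satisfies $\langle(e_y^\pm)^2\rangle\le CL^2/\Gamma$.*

*Proof.* Put $\psi=\sqrt\Pi$. Stationarity gives

$$\sum_{\sigma\to\sigma'}\Pi(\sigma)\,\mathrm{rate}(\sigma,\sigma')\log\frac{\Pi(\sigma')}{\Pi(\sigma)}=0.$$

The vertical moves contribute at most $LM$, since $\log x\le x$. The horizontal moves preserve the counting measure. By $\log x\le2(\sqrt x-1)$, they contribute at most $-\Gamma\sum_{\sigma\to\sigma'}(\psi(\sigma')-\psi(\sigma))^2$. Translation invariance then gives $\|\psi\circ\tau-\psi\|_{\ell^2}^2\le2/\Gamma$ for every transposition $\tau$ of horizontal neighbors.

The rate $W=W_y^\pm$ depends on eight sites. A product $\tau$ of at most $16L$ such transpositions takes them to any other distinct sites in the same rows. The average of $W\circ\tau$ over these choices is $\overline W$. By the Schwarz inequality,

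$$\bigl\langle\langle W-W\circ\tau|m\rangle^2\bigr\rangle\le4\|\psi-\psi\circ\tau^{-1}\|_{\ell^2}^2\le8(16L)^2/\Gamma.\qquad\square$$

The current $j^L=\overline W_0^--\overline W_0^+$ is a polynomial in $m_{-1},m_0,m_1,m_2$. It is odd by spin reversal, and it vanishes on constant profiles by reflection. Its coefficients differ by $O(1/L)$ from those of the current $j$ for independent spins with densities $\rho_y=(1+m_y)/2$.

To compute $j$, write

$$h=\rho_1-\rho_0,\quad H=\rho_2-\rho_{-1},\quad w=m_0m_1,\quad p=\tfrac12(1-w),\quad P=\tfrac12(1-m_{-1}m_2).$$

A downward jump costs $4Jn$, where $n$ is a sum of three independent variables with values $0,\pm1$. Two of them have mean $h$ and second moment $p$. The third has mean $H$ and second moment $P$. With $f(n)=\min(1,q^n)$,

$$j=\tfrac12(p+h)\langle f(n)\rangle-\tfrac12(p-h)\langle f(-n)\rangle=(a_0+a_1P)h-bH. \tag{4}$$

In terms of $o_k=(1-q^k)/2$ and $p_0=(1-p)^2+(p^2-h^2)/2$, the coefficients are

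$$\begin{aligned}
a_0&=1-4p(1-p)o_1-\tfrac12(3p^2+h^2)o_2,\\
a_1&=o_1^2\bigl[4p(1-p)+\tfrac12q(3p^2+h^2)\bigr]-o_1p_0,\\
b&=o_1pp_0+o_2\bigl[(p^2+h^2)(1-p)+\tfrac14qp(p^2+3h^2)\bigr].
\end{aligned}$$

A slowly varying profile has $j\simeq Dh$, where

$$D=a_0+a_1p-3b=\frac{6q^3+26q^2+40q-8}{64}+\frac{(1-q)(18+22q+9q^2)}{32}\,m^2+O(m^4).$$

Thus $\varepsilon=D/\langle f\rangle$ at $m=0$, and $T_c$ is the point of linear instability used in Refs. 9 and 10.

For the rest of this section $q=q_c$. At $m=0$ we then have

$$b=b_0=(1-q)(10+5q+q^2)/64=0.140230,\qquad\langle f\rangle=5b_0,$$

and $D=15b_0\lambda m^2+O(m^4)$.

Let $\delta$ be the forward difference and $d=\delta m$. Modulo cubic forms in $d$, the cubic part of $j$ is a combination of

$$m_0m_1d_0\equiv\tfrac13\delta(m_0^3),\qquad m_0m_1(m_2-m_{-1})=\delta(m_{-1}m_0m_1),\qquad m_{-1}m_2d_0\equiv\delta\bigl(\tfrac13m_0^3+m_0d_{-1}d_0\bigr).$$

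Therefore

$$2j=-b_0(d_1-2d_0+d_{-1})+\delta\mathcal P(m)+\mathcal K(d)+\mathcal G. \tag{5}$$

Here $\mathcal P$ and $\mathcal K$ are local cubic forms, and $\mathcal P=5b_0\lambda m^3$ on constants. Each monomial of $\mathcal G$ has one factor $d$ and four or six factors $m$.

We now show that $\sum m_y^2$ is a global Lyapunov function at $T_c$. A star denotes the largest absolute value over the neighboring sites that enter (4).

**Lemma 2.** *There is an absolute $c>0$ such that, whenever $\max|m_y|\le1+c$,*

$$\sum_yd_yj_y\ge c\sum_y\bigl[(\delta d)^2+m_*^2d_*^2+d_*^3\bigr]. \tag{6}$$

*Proof.* Assume first that $|m_y|\le1$. We bound each bond from below by a positive term plus terms that telescope. By reflection it suffices to treat bonds with $h>0$. Put $r=\rho_0$ and $z=1-\rho_1$. Then

$$-h^2\le w\le1-2h,\qquad 4rz=1-w-2h,\qquad N:=4(1-r)(1-z)=1-w+2h.$$

Define $A=a_0+a_1p-b$ and $B=b-ha_1$. Inserting $q_c$ gives

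$$\begin{aligned}
b&=(1-w)\,\omega(w)+h^2(0.171739+0.312339w),\\
\omega(w)&=b_0+0.045948w+0.019210w^2,\\
a_1&=0.025987-0.125277w-0.311486w^2+0.220443h^2,\\
A&=2b_0+0.381708w+0.162880w^2+0.174953w^3-h^2(0.303556+0.422561w).
\end{aligned}$$

The identities $A=2b_0$ at $w=h=0$, and $2\omega+a_1=0$ at $w=1$, $h=0$, are exact. The numerical inequalities below have margins larger than the rounding errors.

We need three bounds on $a_1$.

- We have $a_1\le\bar a:=0.04+0.15h$. For $h\le2/3$, maximizing over $w$ gives $a_1\le0.0386+0.2205h^2$. For $h\ge2/3$ the maximum is at $w=1-2h$ and is less than $0.136$.
- If $h<1/5$, then $a_1\le0.026+0.346h^2<0.04$.
- If $h<1/5$ and $w\ge1/5$, then $a_1<0$.

*Step 1: the neighboring bonds.* Let $h_+$ and $h_-$ be the positive parts of $\rho_2-\rho_1$ and $\rho_0-\rho_{-1}$, and put $\eta=h_++h_-$. By the first form of (4), $j$ decreases with $\rho_2$ and increases with $\rho_{-1}$. So we may replace these densities by $\rho_1+h_+$ and $\rho_0-h_-$. This gives

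$$j\ge Ah-B\eta-2a_1hY,\qquad Y=rz-(r-h_-)(z-h_+)\in[0,\min(rz,\eta)].$$

Let $\iota=1$ if $h\ge1/5$, and $\iota=0$ otherwise. Then $j\ge A'h-B'\eta$, where

$$A'=A-2\iota\bar a\,rz,\qquad B'=B+2(1-\iota)h\max(a_1,0).$$

*Step 2: a bound on $B'$.* We claim that $B'\le N\ell$, where

$$\ell=\omega(\max(w,0))-0.14h+0.007h^2>0.$$

Put $E(h)=0.166447-0.444739h+0.234443h^2$. It decreases on $[0,\frac12]$, with $E(\frac15)>0.086$ and $E(\frac12)>0.0026$.

For $w=-v\le0$, expansion gives $N\ell-B=hE+vF$, where

$$\begin{aligned}
F&=0.045948+0.026738v-0.019210v^2-0.014723h+0.319339h^2-0.311486hv\\
&\ge0.0381+0.0075v+0.3114h^2(1-h).
\end{aligned}$$

We used $v\le h^2$. This proves the claim for $h\le1/2$. For $h\ge1/2$ we also have $v\ge2h-1$ and $hE\ge(2h-1)(0.0026-0.1638h+0.1172h^2)$. Hence

$$N\ell-B\ge(2h-1)(0.0332-0.1488h+0.4286h^2-0.3114h^3).$$

The last factor is concave on $[\frac12,1]$ and positive at both ends.

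For $w\ge0$ we have $h\le1/2$, and $(N\ell-B)/h$ is a concave quadratic in $w$. It equals $E(h)$ at $w=0$ and $h(0.114946-0.219140h)$ at $w=1-2h$, so it is nonnegative. If $h<1/5$ it exceeds $0.084$ at $w=1/5$, and hence it exceeds $2a_1$ on $[0,\frac15]$. The claim follows.

*Step 3: telescoping.* We have

$$N\ell hh_+\le2b_0(1-z)^2h_+^2+2(1-r)^2\ell^2h^2/b_0,$$

and the same inequality for $h_-$ with $r$ and $z$ interchanged. Therefore

$$hj\ge\Phi h^2+2b_0\bigl[r^2h^2-(1-z)^2h_+^2+z^2h^2-(1-r)^2h_-^2\bigr], \tag{7}$$

$$\Phi(w,h)=A'-b_0(1+w-2h+2h^2)-(1+w+2h+2h^2)\,\ell^2/b_0 .$$

The next bond has $1-z$ in place of $r$, and the previous bond has $1-r$ in place of $z$. So the bracket in (7) has nonnegative sum over the bonds with $h>0$.

*Step 4: $\Phi$ increases with $w$.* For $w\le0$,

$$\partial_w\Phi\ge0.1909+0.5248(w+0.31033)^2+\tfrac12\iota\bar a-\bigl(0.4226h^2+\ell^2/b_0\bigr).$$

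The last parenthesis is convex in $h$. It is below $0.143$ on $[0,\frac12]$, and below $0.206$ on $[\frac12,\frac23]$, where $\bar a/2\ge0.0575$. For $h\ge2/3$, use $w\le1-2h$ and $\ell^2/b_0<0.018$ to get

$$\partial_w\Phi\ge1.6766h^2-2.6758h+1.094.$$

In every case $\partial_w\Phi>0.02$.

For $w\ge0$, write $\Phi(w,h)-\Phi(0,h)=\sum_{k=1}^5\varphi_kw^k$. Let $\kappa$ be the value of $\ell/b_0$ at $w=0$, and let $U=1+2h+2h^2$. Then $\kappa\le1-0.97h$, $U\le5/2$ and $\kappa U\le1+1.06h$. We find

$$\begin{aligned}
\varphi_1&=0.241478-0.422561h^2+\tfrac12\iota\bar a-b_0\kappa^2-0.091896\kappa U\\
&\ge0.0093+0.174h-0.555h^2+\tfrac12\iota\bar a>0.009,\\
\varphi_2&=0.162880-0.091896\kappa-0.038420\kappa U-0.015055U\\
&\ge0.017+0.018h-0.031h^2>0,\\
\varphi_3&=0.159898-0.038420\kappa-0.012589U>0.089 .
\end{aligned}$$

Also $\varphi_4>-0.02$ and $\varphi_5>-0.003$. So, throughout the domain,

$$\Phi(w,h)\ge\Phi(-h^2,h)+0.009(w+h^2).$$

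*Step 5: the edge $w=-h^2$.* Here

$$\begin{aligned}
\Phi={}&0.28h-0.559494h^2-0.013564h^3+0.459274h^4+0.013278h^5-0.175302h^6\\
&-\iota(0.02+0.075h)(1-h)^2 .
\end{aligned}$$

For $h<1/5$ this is at least $0.16h$. For $h\ge1/5$ we expand it in the Bernstein basis $\binom6ks^k(1-s)^{6-k}$, with $s\in[0,1]$ parametrizing each of two intervals. The coefficients, multiplied by $10^3$, are:

| interval | $k=0$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $[0.2,0.6]$ | 11.84 | 16.98 | 18.11 | 16.05 | 12.25 | 8.46 | 5.63 |
| $[0.6,1]$ | 5.63 | 2.80 | 0.94 | 1.03 | 3.27 | 6.06 | 4.19 |

All are positive. Since $w+h^2=\bar m^2$ with $\bar m=(m_0+m_1)/2$, summing (7) gives

$$\sum hj\ge c\sum h^2(\bar m^2+|h|).$$

The right side controls $\sum d_*^3$. It also controls $\sum m_*^2d_*^2$, because $m_*\le|\bar m|+Cd_*$. Finally, (5) gives

$$2\sum dj=b_0\sum(\delta d)^2+O\Bigl(\sum m_*^2d_*^2\Bigr),$$

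and (6) follows. Each homogeneous part of $\sum dj$ is bounded by a constant times the sum on the right of (6). So the inequality survives multiplication of $m$ by a factor close to one. $\square$

## 4. Steady State in the Critical Window

We run the chain of Section 3 in its steady state, with time in units of $M^4$. Put $X=Mm$ and $\nabla=M\delta$, and let $\Delta$ be the corresponding lattice Laplacian. Norms and scalar products use the weight $1/M$ per site, and $\|\cdot\|$ is the $L^2$ norm. We write $|\cdot|_{2/5}$ for the Hölder norm of exponent $2/5$, including the supremum.

The profile obeys $dX=\nabla\mathcal J\,ds+d\mathcal M$, where $\mathcal M$ is a martingale and

$$\mathcal J=\mathcal J_c(X)+\nabla\mathcal TX+\mathcal E+\mathcal E_0. \tag{8}$$

The first term is the critical current (5) in the new units:

$$\mathcal J_c(X)=-b_0\nabla\Delta X+\nabla\mathcal P(X)+M^{-2}\mathcal K(\nabla X)+M^4\mathcal G.$$

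The next two come from the difference between $j^L$ at $q$ and $j$ at $q_c$. This difference is an odd polynomial that vanishes on constants, with coefficients $O(M^{-2})$. Its linear part gives $\mathcal TX_y=\sum_{|k|\le1}\tau_kX_{y+k}$, with bounded $\tau_k$ and $\sum\tau_k\to5b_0t$. The remainder satisfies $|\mathcal E|\le CM^{-2}X_*^2(\nabla X)_*$.

The last term is $\mathcal E_0=2M^4(e^--e^+)$. By Lemma 1,

$$\langle\|\mathcal E_0\|^2\rangle\le CM^8L^2/\Gamma\le C/M. \tag{9}$$

As is customary,$^{(15)}$ we write $X=Z+V$, where $dZ=-b_0\Delta^2Z\,ds+d\mathcal M$ and $Z(0)=0$.

**Lemma 3.** *For $M^{-2}\le s_0\le1$ and every $k\ge2$, the $L^k$ norm of $\sup_{s\le s_0}|Z(s)|_{2/5}$ is at most $C_ks_0^{1/80}$.*

*Proof.* A jump changes $\langle X,f\rangle$ by $2\nabla f/(LM)$, and jumps occur at rate at most $LM^4$ per bond. For deterministic $f_s$, the Burkholder–Rosenthal inequality gives

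$$\Bigl\|\int\langle f_s,d\mathcal M\rangle\Bigr\|_{L^k}\le C_k\Bigl(\int\|\nabla f_s\|^2ds\Bigr)^{1/2}+C_kM^{-4}\sup_s\|\nabla f_s\|_\infty.$$

Apply this to increments of the kernel of $e^{-b_0s\Delta^2}$. Its gradient is $O(M^2)$, and its $n$th mode decays at a rate comparable to $n^4$. Since $\sum_{n\ge1}n^{-2}\min(1,n^2a^2)\le Ca$, we get

$$\|Z(s,y)-Z(s',y')\|_{L^k}\le C_k\bigl(|y-y'|+|s-s'|^{1/4}\bigr)^{1/2}+C_kM^{-2}.$$

On a time grid of mesh $M^{-10}$, the last term can be absorbed in the first. Kolmogorov's chaining argument then bounds all moments of the Hölder constant of exponent $9/20$ for this distance. As $Z(0)=0$, the lemma holds on the grid.

The total jump rate is $O(M^8)$, so the largest number of jumps between consecutive grid times has bounded moments. Each jump is $O(M^{-2})$, and the drift over such an interval is smaller. The resulting error in the Hölder norm is $O(M^{-8/5})$ in $L^k$. $\square$

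Define

$$\mathcal D=\|\Delta V\|^2+\|V_*(\nabla V)_*\|^2+\|\nabla V\|_3^3.$$

Since $V$ has zero mean, $V|V|$ changes sign. Hence $\|V\|_\infty^4\le\|\nabla(V|V|)\|_1^2\le4\mathcal D$. Also $|V|_{2/5}^2+\|\nabla V\|^2\le C\mathcal D$.

**Lemma 4.** *There is $\epsilon_0>0$ such that, for large $M$ and as long as $|Z|_{2/5}\le\epsilon_0$,*

$$\frac d{ds}\|V\|^2+c\,\mathcal D\le C+C\|\mathcal E_0\|^2. \tag{10}$$

*Proof.* We have $\frac12\frac d{ds}\|V\|^2=-\langle\nabla V,\mathcal J+b_0\nabla\Delta Z\rangle$. Lemma 2, applied to $V/M$, gives $\langle\nabla V,\mathcal J_c(V)\rangle\ge c\mathcal D$.

To estimate the other terms, use $|Z|\le\epsilon_0$, $|\nabla Z|\le M^{3/5}$ and $|V|\le2M$. Replacing $V$ by $V+Z$ in $\mathcal P$, $\mathcal K$ and $\mathcal G$ changes the scalar product by at most, respectively,

$$\begin{aligned}
&C\epsilon_0\|\Delta V\|(1+\|V\|_\infty^2)\le C\epsilon_0(1+\mathcal D),\\
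&CM^{-2}\bigl\langle|\nabla V|,\;M^{3/5}(\nabla V)_*^2+M^{9/5}\bigr\rangle\le CM^{-1/5}(1+\mathcal D),\\
&CM^{-2}\bigl\langle|\nabla V|,\;M^{3/5}(1+V_*^4)+(1+V_*^3)(\nabla V)_*\bigr\rangle\le CM^{-2/5}(1+\mathcal D).
\end{aligned}$$

The terms $\mathcal E$, $\nabla\mathcal TX$ and $\mathcal E_0$ contribute at most $CM^{-1}(1+\mathcal D)$, $C(1+\mathcal D)^{3/4}$ and $C\mathcal D^{1/2}\|\mathcal E_0\|$. Choose $\epsilon_0$ small and apply Young's inequality. $\square$

**Proof of Theorem 1.**

*Moments.* Call the time interval $[0,s_0]$ good if $|Z|_{2/5}\le\epsilon_0$ throughout and $\int_0^{s_0}\|\mathcal E_0\|^2ds\le1/s_0$. By Lemma 3 and (9), it fails to be good with probability at most $C_ks_0^k+Cs_0^2/M$, for any $k$.

On a good interval, (10) and $\mathcal D\ge\|V\|^4/4$ give $\|X(s_0)\|^2\le C/s_0$, whatever $X(0)$ is. This is the mechanism known as coming down from infinity.$^{(16)}$ Take $s_0=\Lambda^{-2}$. Stationarity yields

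$$\Pi(\|X\|>C\Lambda)\le C_k\Lambda^{-k}+C\Lambda^{-4}/M,\qquad1\le\Lambda\le M.$$

Since $\|X\|\le M$, the fourth moment restricted to $\{\|X\|>C\Lambda\}$ is at most $C\Lambda^{-1}+CM^{-1}\log M$. So $\|X\|^4$ is uniformly integrable, and (3) follows once convergence in law is proved.

*Compactness.* Fix a time $s_1$. Cover $[-s_0,s_1]$ by intervals of length $s_0$, and restart $Z$ from zero on each. All of them are good with probability $1-O(s_0)$. On that event $\|X\|^2\le C/s_0$ at the end of each interval, so (10) bounds $\int_0^{s_1}\mathcal D\,ds$ independently of $M$. Therefore

$$\int_0^{s_1}\bigl(|X|_{2/5}^2+\|X\|_\infty^4\bigr)ds \tag{11}$$

is bounded in probability. By stationarity $|X(0)|_{2/5}$ is bounded in probability too, which gives tightness in the uniform norm.

*The limiting equation.* On good intervals, the bounds used in Lemma 4 also give

$$\bigl\|\mathcal J-\nabla\bigl(-b_0\Delta X+\mathcal TX+\mathcal P(X)\bigr)\bigr\|_1\le CM^{-1/5}(1+\mathcal D)+\|\mathcal E_0\|.$$

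The time integral of this error tends to zero in probability. The jumps of $\langle\mathcal M,f\rangle$ vanish in the limit, and its bracket grows at the rate

$$\frac{4M^3}{L}\cdot\frac1M\sum_y\langle W_y^++W_y^-|m\rangle(\nabla f)_y^2\longrightarrow\frac{10b_0}{S^3}\|f'\|^2.$$

Here we used Lemma 1, $m\to0$, and $\langle f(n)\rangle=5b_0$ at $m=0$. So $\mathcal M$ becomes Gaussian, by the martingale central limit theorem.

By (11), the main drift of each Fourier mode is bounded in $L^{4/3}(ds)$ in probability. Each mode is thus tight as a process, with continuous limits. Along a subsequence, realize the convergence almost surely, jointly with that of (11). The Hölder term in (11) controls the high modes, so $X$ converges in $L^2(ds\,dy)$. The quartic term improves this to $L^3(ds\,dy)$.

We may now pass to the limit in $\mathcal P$. The limit lies in $L^4(ds\,dy)$ on finite time intervals, has a time-independent one-time law, and is a weak solution of

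$$dX=b_0\Delta\bigl(-\Delta X+5tX+5\lambda X^3\bigr)ds+(10b_0/S^3)^{1/2}\,\nabla d\mathcal W. \tag{12}$$

Here $\mathcal W$ is a cylindrical Wiener process independent of $X(0)$, and derivatives are now those of the continuum.

*Identification of the law.* Let $P_n$ project on the modes $0<|k|\le n$. Let $X^n$ be the Galerkin approximation to (12), with the same noise and with $X^n(0)=P_nX(0)$. Put $u=P_nX-X^n$. We have

$$\langle u,(P_nX)^3-(X^n)^3\rangle\ge\tfrac14\|u\|_4^4,\qquad\|u\|^2\le\|\nabla u\|\,\|u\|_{H^{-1}}.$$

With Young's inequality these give

$$\frac d{ds}\|u\|_{H^{-1}}^2\le C\|u\|_{H^{-1}}^2+C\|X^3-(P_nX)^3\|_{4/3}^{4/3}.$$

Fourier series converge in $L^4$, so $X^n(s)\to X(s)$ in $H^{-1}$.

The process $X^n$ is a finite-dimensional gradient diffusion in the $H^{-1}$ metric. It is reversible for the truncation $\mu_n$ of (2), and $\mu_n\to\mu_{t,S}$ weakly. Call its semigroup $Q^n_s$. Two classical results apply uniformly in $n$.

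- The energy is a uniformly convex function plus a bounded one. The Bakry–Émery and Holley–Stroock criteria$^{(17)}$ therefore give a spectral gap $c>0$.
- The Hessian of the energy is bounded below. The Harnack inequality of F.-Y. Wang$^{(18)}$ therefore gives $(Q_1^nF)^2(x)\le Q_1^n(F^2)(x')\exp(C\|x-x'\|_{H^{-1}}^2)$.

Apply the second to $Q_{s-1}^nF-\mu_n(F)$, and integrate over $x'$ in a fixed ball of $\mu_n$-measure at least $1/2$. With the gap, this yields

$$|Q_s^nF(x)-\mu_n(F)|\le C\|F\|_\infty\exp\bigl(C\|x\|_{H^{-1}}^2-cs\bigr).$$

For a bounded continuous function $F$ of finitely many modes,

$$\langle F(X(0))\rangle=\langle F(X(s))\rangle=\lim_n\langle Q_s^nF(P_nX(0))\rangle.$$

Letting $s\to\infty$ shows that $X(0)$ has law $\mu_{t,S}$. This holds for every subsequence, and the theorem follows. $\square$

## 5. Shape Dependence at the Critical Point

Let $\psi_0$ and $E_0$ be the ground state and ground-state energy of $\mathcal H=-\frac52\,d^2/dY^2+\lambda Y^4/4$. Put

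$$\chi_0=2\langle Y\psi_0,(\mathcal H-E_0)^{-1}Y\psi_0\rangle>0.$$

**Theorem 2.** *Let $t=0$. As $S\to\infty$,*

$$\tilde\Psi\sim\frac{\sqrt{5\pi}}8S^{-3/2},\qquad\tilde\chi\to\frac{5(4-\pi)}{32\pi},\qquad\tilde g\sim\frac{75\lambda}{8\pi^4}S^{-3}. \tag{13}$$

*As $S\to0$,*

$$\tilde\Psi\sim\frac{\pi^{3/2}\chi_0^{1/2}}4S^{-1/2},\qquad\tilde\chi\sim\frac{\pi(4-\pi)}8\chi_0S^2,\qquad\tilde g\to0. \tag{14}$$

*Proof.* For any $t\ge0$, regard (2) as a perturbation of the Gaussian measure with mode variances

$$C_k=\frac1{S^3(t+4\pi^2k^2/5)}.$$

The quartic term is nonnegative. Each of its Gaussian $L^p$ norms is of order

$$S^3\Bigl(\sum_{k\ne0}C_k\Bigr)^2=O\Bigl(\frac1{S^3(1+t)}\Bigr). \tag{15}$$

When this is small, all moments of $R^2/C_1$ approach those of an exponential variable of mean one. Then $\langle R\rangle\sim\frac12\sqrt{\pi C_1}$ and $\mathrm{Var}\,R\sim(1-\pi/4)C_1$. At first order in the quartic term, Wick's theorem gives $\tilde g=6\lambda S^3C_1^2$, with an error of the order of the square of (15). This proves (13).

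For small $S$, put $X(y)=S^{-1}Y(y/S)$. Then $Y$ lives on a circle of length $n=1/S$, with weight $\exp\{-\int(Y'^2/10+\lambda Y^4/4)\}$, conditioned on $\int Y=0$. Moreover $R=|\int Ye^{2\pi i\xi/n}d\xi|$.

First drop the condition. The law of $Y$ is then the periodic Feynman–Kac measure of $\mathcal H$. Remove an arc of length $n^{1/4}$. On the rest of the circle, the law approaches that of the stationary ground-state diffusion in total variation, because $e^{-a(\mathcal H-E_0)}$ tends to the projection on $\psi_0$ in Hilbert–Schmidt norm as $a\to\infty$. That diffusion is reversible and has a spectral gap, so its functional central limit theorem holds.$^{(19)}$ The removed arc contributes $O(n^{1/4})$ to the integrals below. Hence

$$n^{-1/2}\int Y(\xi)\,\bigl(1,\ \cos(2\pi\xi/n),\ \sin(2\pi\xi/n)\bigr)\,d\xi$$

converges to a centered Gaussian vector with covariance $\chi_0\,\mathrm{diag}(1,\frac12,\frac12)$.

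The weight is log-concave, so these vectors have log-concave densities. If log-concave densities converge weakly to a continuous density, they converge uniformly, even after multiplication by $e^{a|x|}$ with small $a>0$ (Ref. 20, Proposition 2). We may therefore condition the first coordinate to vanish and still pass to the limit in all moments. So $SR^2/\chi_0$ becomes exponential with mean one, which gives (14). $\square$

The powers of $S$ are those proposed in Ref. 6 and tested in Ref. 5. They correspond to $\gamma/2\nu_\perp=1$ and $\gamma/2\nu_\parallel=1/3$, for which the simulations at $\Gamma=1$ gave $0.96\pm0.03$ and $0.37\pm0.04$. The cumulant is positive for large $S$ and vanishes at both ends, so it attains a maximum at a finite shape.

## 6. Scaling Functions Far from the Critical Point

**Theorem 3.** *Fix $S$. As $t\to+\infty$, we have $\tilde\chi'\sim\pi/(2t)$ and $\tilde g\to0$. As $t\to-\infty$, we have $\tilde\Psi\sim(|t|/\lambda)^{1/2}$ and $\tilde g\to1$.*

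*Proof.* The first statement follows from (15).

For the second, put $X=(|t|/\lambda)^{1/2}Y$, $\epsilon=|t|^{-1/2}$ and $\Theta=S^3|t|^{3/2}/\lambda$. The weight of $Y$ is $e^{-\Theta(I+U)}$, where

$$I=\frac\epsilon{10}\int Y'^2,\qquad U=\frac1{4\epsilon}\int(Y^2-1)^2.$$

Let $G$ be the Gaussian measure with weight $e^{-\Theta I}$. Its amplitude is proportional to $\epsilon$, so $G(\|Y\|_\infty\le K\epsilon)\ge\frac12$ for a fixed $K$.

Let $I_*(Y)$ be the infimum of $I(f)$ over $f$ of zero mean with $\|Y-f\|_\infty\le K\epsilon$. Borell's isoperimetric inequality$^{(21)}$ gives $G(I_*>r)\le e^{-\Theta r}$. Hence $\int e^{(1-a)\Theta I_*}dG\le1/a$ for $0<a<1$. The Cameron–Martin formula gives

$$G(\|Y-f\|_\infty\le K\epsilon)\ge\tfrac12e^{-\Theta I(f)}.$$

For such a pair $Y$ and $f$,

$$\bigl|\sqrt{U(Y)}-\sqrt{U(f)}\bigr|\le C\epsilon^{1/2}(1+\|f\|).$$

So $U(Y)=(1+o(1))U(f)+o(1)$, uniformly as $\epsilon\to0$. Together these bounds give, for any event $\mathcal B$,

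$$\mu_{t,S}(Y\in\mathcal B)\le\frac2a\exp\Bigl\{-\Theta\Bigl[(1-a)\inf_{\mathcal B'}(I+U)-\min(I+U)-o(1)\Bigr]\Bigr\}, \tag{16}$$

where $\mathcal B'$ is the $K\epsilon$-neighborhood of $\mathcal B$.

By Modica's theorem,$^{(22)}$ the minimum of $I+U$ under the constraint $\int Y=0$ converges as $\epsilon\to0$. Every asymptotically minimizing sequence approaches, in $L^1$, the functions with values $\pm1$ that have zero mean and the fewest jumps. On the circle these are the translates of $\mathrm{sgn}\sin2\pi y$. Their first Fourier coefficient has modulus $2/\pi$.

Taking $a$ small in (16), we find that the modulus $|\hat Y_1|$ of the first coefficient of $Y$ tends to $2/\pi$ in probability. For $|\hat Y_1|\ge1$ we have $U\ge(|\hat Y_1|^2-1)^2/4\epsilon$, so (16) also controls the tails, and all moments converge. Equation (3) completes the proof. $\square$

The high-temperature branch thus has $\gamma=1$. The low-temperature branch has $\beta=1/2$ and describes a single strip. In Ref. 5 the data on this second branch did not collapse well, and effective values near $0.3$ had to be set aside.

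## 7. Conclusion

For $\Gamma\ge L^5$, anisotropic finite-size scaling with the exponents (1) is a theorem about the steady state of the Metropolis driven lattice gas. It holds at every shape $S$ and on both sides of $T_c$. The scaling functions of $\Psi$, $\chi$, $\chi'$ and $g$ all follow from the single measure (2).

The result has two limitations. First, the exponents are established in the finite-size sense: $M\to\infty$ is taken before the limits in $t$ and $S$, and $\nu_\parallel$ is defined through the scaling variables. Second, the proof uses the drive only as a way of mixing the rows. It therefore does not test the role of the particle current at $\Gamma=1$, and it does not exclude the logarithmic decay of $g$ proposed for that case.$^{(8)}$ The corresponding theorem at fixed $\Gamma$ remains open.
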